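\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Gi}{\mathrm{Gi}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the uniform asymptotic expansions\\ for Lommel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Dunster's expansions of the Lommel functions in terms of Scorer functions, which hold uniformly for large real order $\nu$, bounded complex $\mu$, and unbounded complex argument. No asymptotic theory of inhomogeneous differential equations is needed. Instead a Stieltjes integral supplies a crude bound, and Cauchy's inequality converts this bound into a complete expansion. The only large-order results assumed are the series of Stirling and Debye.
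\end{abstract}

\section{Introduction}\label{sec1}

Lommel functions are the standard particular solutions of the inhomogeneous Bessel equation
\begin{equation}\label{ode}
\frac{d^{2}y}{dz^{2}}+\frac{1}{z}\frac{dy}{dz}
+\left(1-\frac{\nu^{2}}{z^{2}}\right)y=z^{\mu-1}.
\end{equation}
The Anger, Weber and Struve functions and the Neumann polynomials can all be written in terms of them. We are concerned with their behaviour when $\nu$ is large and positive, $\mu$ is complex and bounded, and $z$ is complex and unbounded.

In \cite[Thm.~3.3]{D21} Dunster obtained expansions for Lommel functions which involve the Scorer functions $\Hi$ and $\Gi$. They are uniform in a region that contains the turning point $z=\nu$ and reaches both $z=0$ and $z=\infty$. In \cite[Thm.~3.2]{D21} he gave elementary expansions in three smaller regions. We shall prove both theorems, for the same parameters and in the same regions.

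The proof in \cite{D21} applies the general turning point theory of \cite{D20}, which in turn rests on \cite{DLG} and \cite{DGS21}. There particular solutions are constructed from an integral equation, on paths that run between two singularities and satisfy a monotonicity condition. A second, weighted, error analysis is required when $\Re(\mu)<-\frac32$, and the solutions must finally be identified with Lommel functions. For earlier work on inhomogeneous equations with a turning point see Olver \cite[Chap.~11, Sect.~12]{Olver} and Baldwin \cite{Baldwin}.

Here no solutions are constructed. After scaling, (\ref{ode}) reads $v=g_{0}+\nu^{-2}Tv$, where $T$ is a differential operator independent of $\nu$. On iterating $N$ times we get $N$ terms of the elementary expansion, with the exact remainder $\nu^{-2N}T^{N}v$. By Cauchy's inequality this is small as soon as $v$ is bounded near $z$ by \emph{some} power of $\nu$ and of $1+|z|$. The bound may even blow up on the real axis, and so it can be read off from an integral by taking absolute values. The argument gives order estimates for all remainders. It does not give the computable error bounds of \cite{D20}, which are not part of the two theorems.

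Several ingredients come from earlier work. The integral (\ref{stieltjes}) is the case $N=0$ of a formula of Nemes \cite[Thm.~1.1]{Nemes}, who was studying large $z$ and fixed $\nu$; we include a brief derivation. Passing from bounds to expansions by Cauchy's inequality is a familiar device in complex singular perturbation theory, for which see \cite{FS}. In the last step we define the coefficient functions by exact formulas, and use their analyticity to reach the turning point. That idea is taken from \cite{Boyd}, \cite{DGS17} and \cite{D20}.

The paper is arranged in two further sections. Section~\ref{sec2} contains the definitions, the connection formulas and the crude bound. In Section~\ref{sec3} we deduce first the elementary expansions and then those involving Scorer functions.

Throughout, $z\neq0$, $|\arg(z)|\leq\pi$, $\nu$ is sufficiently large, and $\delta\in(0,\frac12)$ is arbitrary. We write $\kappa$ for a small positive constant, not always the same. Constants may depend on $\delta$, on the number of terms taken and on a bound for $|\mu|$. Unless $\nu$ is said to be fixed, they do not depend on $\nu$.

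\section{Lommel functions: Connection formulas and a crude bound}\label{sec2}

Let $\alpha=\frac12(\mu-\nu)\pi$ and
\begin{equation}\label{c}
c_{\mu}(\nu)=\frac{\pi2^{\mu-1}\Gamma\left(\frac12\nu+\frac12\mu+\frac12\right)}
{\Gamma\left(\frac12\nu-\frac12\mu+\frac12\right)},
\qquad \lambda=\nu^{1-\mu}c_{\mu}(\nu).
\end{equation}
By Stirling's series \cite[Eq.~5.11.8]{DLMF}, and the symmetry $B_{k}(1-h)=(-1)^{k}B_{k}(h)$ of the Bernoulli polynomials, $\lambda/\nu$ has an asymptotic expansion in powers of $\nu^{-2}$ with leading term $\frac12\pi$.

The Lommel function $s_{\mu,\nu}(z)$ is $z^{\mu+1}$ times an even entire function, and
\begin{equation}\label{Sdef}
S_{\mu,\nu}(z)=s_{\mu,\nu}(z)+c_{\mu}(\nu)\left\{\tan(\alpha)J_{\nu}(z)-Y_{\nu}(z)\right\}
\end{equation}
\cite[Eqs.~11.9.3 and 11.9.5]{DLMF}. When $\cos(\alpha)=0$ the limit is taken, and the identities (\ref{rot}) and (\ref{stieltjes}) below then follow by continuity in $\nu$. For fixed $\nu$ we have $S_{\mu,\nu}(z)=\cO(z^{\mu-1})$ as $z\to\infty$ with $\Re(z)\geq0$ \cite[Eq.~11.9.9]{DLMF}. Also \cite[Sect.~10.72]{Watson}
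\begin{equation}\label{rec}
S_{\mu+2,\nu}(z)=z^{\mu+1}+\left\{\nu^{2}-(\mu+1)^{2}\right\}S_{\mu,\nu}(z).
\end{equation}
The three further solutions introduced in \cite{D21} are
\begin{equation}\label{Sj}
S^{(1)}_{\mu,\nu}=S_{\mu,\nu}-ic_{\mu}(\nu)H^{(1)}_{\nu},\quad
S^{(2)}_{\mu,\nu}=S_{\mu,\nu}+ic_{\mu}(\nu)H^{(2)}_{\nu},\quad
S^{(0)}_{\mu,\nu}=S_{\mu,\nu}+c_{\mu}(\nu)Y_{\nu},
\end{equation}
the last being the mean of the other two. They also satisfy (\ref{rec}), because $c_{\mu+2}(\nu)=\{\nu^{2}-(\mu+1)^{2}\}c_{\mu}(\nu)$.

We work with the scaled functions
\begin{equation}\label{v}
v(z)=\nu^{1-\mu}z^{-\mu-1}S_{\mu,\nu}(\nu z),\qquad
v_{j}(z)=\nu^{1-\mu}z^{-\mu-1}S^{(j)}_{\mu,\nu}(\nu z)\quad(j=1,2),
\end{equation}
which are connected by
\begin{equation}\label{conn}
v-v_{1}=i\lambda z^{-\mu-1}H^{(1)}_{\nu}(\nu z),\qquad
v_{2}-v_{1}=2i\lambda z^{-\mu-1}J_{\nu}(\nu z).
\end{equation}
They have two symmetries. Firstly, replacing $(z,\mu)$ by $(\bar z,\bar\mu)$ turns $v,v_{1},v_{2}$ into $\bar v,\bar v_{2},\bar v_{1}$. We refer to this as \emph{conjugation}. Secondly, by (\ref{Sdef}) the first two functions in (\ref{Sj}) equal $s_{\mu,\nu}\mp ic_{\mu}(\nu)e^{\pm i\alpha}\sec(\alpha)J_{\nu}$. Since $z^{-\mu-1}J_{\nu}(z)$ is multiplied by $-e^{-2i\alpha}$ when $z$ is replaced by $ze^{\pi i}$, it follows that
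\begin{equation}\label{rot}
v_{1}\left(ze^{\pi i}\right)=v_{2}(z).
\end{equation}

\begin{lemma}\label{lem:crude}
There are a constant $C$ and an integer $m\geq0$ such that the bound
\begin{equation}\label{crude}
|f(z)|\leq\frac{C\nu(1+|z|)^{m}}{|\sin(\arg z)|}
\end{equation}
holds for $f=v_{1}$ when $\Im(z)>0$, and for $f=v_{2}$ when $\Im(z)<0$.
\end{lemma}

\begin{proof}
By conjugation it suffices to treat $v_{1}$. Suppose first that $\Re(\mu)\geq0$, and fix $\nu\geq\Re(\mu)+2$ with $\cos(\alpha)\neq0$. The expression preceding (\ref{rot}) shows that $v_{1}$ is bounded near $0$. It vanishes at infinity in the closed first quadrant, by (\ref{conn}) and the estimate $H^{(1)}_{\nu}(\nu z)=\cO(z^{-1/2})$. By conjugation and (\ref{rot}) it does so in the second quadrant too. We integrate $tv_{1}(t)/(t^{2}-z^{2})$ around a large upper half disk, and use (\ref{rot}) and (\ref{conn}). This gives
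\begin{equation}\label{stieltjes}
v_{1}(z)=\frac{1}{\pi i}\int_{0}^{\infty}\frac{t\{v_{1}(t)-v_{2}(t)\}}{t^{2}-z^{2}}\,dt
=\frac{2\lambda}{\pi}\int_{0}^{\infty}\frac{t^{-\mu}J_{\nu}(\nu t)}{z^{2}-t^{2}}\,dt
\quad(\Im(z)>0).
\end{equation}
With $\theta=\arg(z)$ we have $|z^{2}-t^{2}|\geq\Im\{e^{-i\theta}(z^{2}-t^{2})\}\geq t^{2}\sin(\theta)$. Moreover $|J_{\nu}(\nu t)|\leq\min\{1,(et/2)^{\nu}\}$, by \cite[Eqs.~10.14.1 and 10.14.4]{DLMF} and $\Gamma(\nu+1)\geq(\nu/e)^{\nu}$. Since $\lambda=\cO(\nu)$ we obtain (\ref{crude}) with $m=0$.

For other $\mu$ we apply (\ref{rec}) a bounded number of times. With the dependence on $\mu$ displayed it reads
\[
v_{1}(z;\mu)=\frac{z^{2}v_{1}(z;\mu+2)-1}{1-(\mu+1)^{2}\nu^{-2}},
\]
so each step preserves (\ref{crude}), with $m$ increased by $2$.
\end{proof}

\section{Uniform expansions for Lommel functions}\label{sec3}

The variables, regions and coefficients are those of \cite{D21}. Let
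\begin{equation}\label{vars}
\xi=\frac23\zeta^{3/2}=\ln\left\{\frac{1+(1-z^{2})^{1/2}}{z}\right\}-(1-z^{2})^{1/2},
\quad\beta=\frac{1}{(1-z^{2})^{1/2}},\quad\phi=\zeta^{1/4}\beta^{1/2}.
\end{equation}
These are positive for $0<z<1$ and are continued from there into each half plane. Both $\zeta$ and $\phi$ are analytic for $|\arg(z)|<\pi$, and $\phi$ has no zeros.

Let $S_{0}$ be the closed eye-shaped region bounded by the two arcs $\Re(\xi)=0$ that join $-1$ to $1$. It is symmetric in both axes and lies in $|z|\leq1$. Let $S_{-1}$ and $S_{1}$ be the closures of the parts of the upper and lower half planes, respectively, that lie outside $S_{0}$. We denote by $S(\delta)$ the set of points at distance at least $\delta$ from $(-\infty,-1]$. For $\{j,k,l\}=\{-1,0,1\}$, the region $S^{(j,k)}(\delta)$ consists of the points of $S(\delta)$ at distance at least $\delta$ from $S_{l}$.

By conjugation we can mostly stay in $\Pi=\{z:0\leq\arg(z)\leq\pi\}$. There the map $z\mapsto\zeta$ has the following well-known properties \cite[Chap.~11, Sect.~10]{Olver}. Inside $S_{0}$ we have $-\frac13\pi<\arg(\zeta)\leq0$, so that $\Re(\xi)>0$. Inside $S_{-1}$ we have $-\pi<\arg(\zeta)<-\frac13\pi$, so that $\Re(\xi)<0$. On $(1,\infty)$ we have $\arg(\zeta)=-\pi$, and on the rest of the boundary of $S_{-1}$, apart from $z=1$, we have $\arg(\zeta)=-\frac13\pi$. From (\ref{vars}), for $z\in\Pi$,
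\begin{equation}\label{ends}
\begin{aligned}
\xi&=-\ln(z)+\cO(1), & \arg(\zeta)&=o(1) && (z\to0),\\
\xi&=iz-\tfrac12\pi i+o(1), & \arg(\zeta)&=\tfrac23\arg(z)-\pi+o(1) && (z\to\infty).
\end{aligned}
\end{equation}

Next let $\mathrm{E}_{1}(\beta)=\frac{1}{24}\beta(5\beta^{2}-3)$, and for $s\geq1$
\begin{equation}\label{E}
\mathrm{E}_{s+1}(\beta)=\frac12\beta^{2}(\beta^{2}-1)\mathrm{E}_{s}'(\beta)
+\frac12\int_{0}^{\beta}p^{2}(p^{2}-1)\sum_{j=1}^{s-1}\mathrm{E}_{j}'(p)\mathrm{E}_{s-j}'(p)\,dp.
\end{equation}
Each $\mathrm{E}_{s}$ is a polynomial with the parity of $s$. Debye's expansions, written in exponential form (see \cite[Chap.~10]{Olver} and \cite{DGS17}), are
\begin{equation}\label{debye}
y_{\pm}\sim\left(\frac{2\beta}{\pi\nu}\right)^{1/2}
\exp\left\{\pm\nu\xi+\sum_{s=1}^{\infty}(\pm1)^{s}\frac{\mathrm{E}_{s}(\beta)}{\nu^{s}}\right\}.
\end{equation}
Stopping at $s=n-1$ leaves a relative error $\cO(\nu^{-n})$, uniformly for $z\in\Pi$, in these three cases:
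\begin{equation}\label{cases}
\begin{gathered}
y_{+}=iH^{(1)}_{\nu}(\nu z)\quad(|z\pm1|\geq\delta),\\
y_{-}=2J_{\nu}(\nu z)\quad(z\in S^{(-1,0)}(\delta)),\qquad
y_{-}=H^{(2)}_{\nu}(\nu z)\quad(\Re(z)\geq1+\delta).
\end{gathered}
\end{equation}

The regions in (\ref{cases}) can be confirmed as follows. By \cite[Chap.~10, Thm.~3.1]{Olver} it is enough to join $z$ to the singularity where the function is recessive by a path on which $\Re(\xi)$ is monotonic and $\beta$ has uniformly bounded variation. Since $(d\xi/dz)^{2}=z^{-2}-1$, the derivative $d\xi/dz$ is real only on $[-1,1]$, and is imaginary only on the imaginary axis and on $\pm[1,\infty)$. So vertical rays serve for the Hankel functions, and the segments from $0$ to $i\Im(z)$ to $z$ serve for $J_{\nu}$. On all of these $d\beta/dz=\cO((1+|z|)^{-2})$. The constant factors are found by letting $z\to\pm i\infty$, where $\beta\to0$.

\subsection{Expansions in elementary functions}

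Put $D=z\,d/dz$. From (\ref{ode}) and (\ref{v}), each of $v$, $v_{1}$ and $v_{2}$ satisfies
\begin{equation}\label{fixed}
f=g_{0}+\frac{Tf}{\nu^{2}},\qquad\text{where}\quad
g_{0}=\frac{1}{z^{2}-1},\quad T=\frac{1}{1-z^{2}}(D+\mu+1)^{2}.
\end{equation}
Let $g_{s}=T^{s}g_{0}$, an even rational function, and let $G_{\mu,s}(z)=z^{\mu+(3/2)}g_{s}(z)$. Since $1+4z^{2}d^{2}/dz^{2}=4(D-\frac12)^{2}$, these are the coefficients of \cite{D21}:
\begin{equation}\label{G}
G_{\mu,0}(z)=\frac{z^{\mu+(3/2)}}{z^{2}-1},\qquad
G_{\mu,s+1}(z)=\frac{G_{\mu,s}(z)+4z^{2}G_{\mu,s}''(z)}{4(1-z^{2})}.
\end{equation}
The following local statement is the key step.

\begin{lemma}\label{lem:iter}
Fix $\epsilon\in(0,1)$, and let $|z\pm1|\geq\delta$. Suppose that a solution $f$ of (\ref{fixed}) obeys (\ref{crude}) at the nonreal points of $\Delta(z)=\{ze^{\tau}:|\tau|\leq\epsilon\}$. Then for each $n\geq0$, uniformly in $z$,
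\begin{equation}\label{local}
f(z)=\sum_{s=0}^{n-1}\frac{g_{s}(z)}{\nu^{2s}}+\cO\left(\frac{1}{\nu^{2n}(1+|z|)^{2n+2}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $h(\tau)=f(ze^{\tau})$ and $M=\nu(1+|z|)^{m}$. The function $|h|^{1/2}$ is subharmonic, so at any point of $|\tau|\leq\frac12\epsilon$ it is at most its mean over the disk of radius $\frac12\epsilon$ centred there. As $|\sin(\theta)|^{-1/2}$ is integrable over a period, (\ref{crude}) gives $h=\cO(M)$ for $|\tau|\leq\frac12\epsilon$. By Cauchy's inequality $D^{j}f(z)=h^{(j)}(0)=\cO(M)$ for each $j$.

Now iterate (\ref{fixed}) to get
\[
f=\sum_{s=0}^{N-1}\frac{g_{s}}{\nu^{2s}}+\frac{T^{N}f}{\nu^{2N}}.
\]
By induction $T^{N}=\sum_{j=0}^{2N}p_{N,j}(z)D^{j}$, where each $p_{N,j}$ is rational, has poles only at $\pm1$, and is $\cO(z^{-2N})$ at infinity. Hence the last term is $\cO(\nu^{1-2N}(1+|z|)^{m-2N})$, and likewise $g_{s}=\cO((1+|z|)^{-2s-2})$. The choice $N=n+m+1$ gives (\ref{local}).
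\end{proof}

Let $\sigma=\Re(\mu)+\frac32$ and
\begin{equation}\label{R}
R_{n}(\nu,z)=\frac{1}{\nu^{2n}(1+|z|)^{2n+2}}
+\frac{e^{-\kappa\nu(1+|\Im(z)|)}}{(1+|z|)^{\sigma}}.
\end{equation}
The first term absorbs the second, except when $z\to\infty$ close to the real axis.

\begin{theorem}\label{thm:elem}
For each $n\geq0$, as $\nu\to\infty$ with $\mu$ bounded,
\begin{equation}\label{elem}
\mathscr{S}_{\mu,\nu}(\nu z)=\frac{\nu^{\mu}}{z^{1/2}}\sum_{s=0}^{n-1}\frac{G_{\mu,s}(z)}{\nu^{2s+1}}
+\nu^{\mu-1}z^{\mu+1}\,\cO\left(R_{n}(\nu,z)\right).
\end{equation}
This holds uniformly in $S^{(-1,1)}(\delta)$ for $\mathscr{S}=S$, in $S^{(-1,0)}(\delta)$ for $\mathscr{S}=S^{(1)}$, in $S^{(0,1)}(\delta)$ for $\mathscr{S}=S^{(2)}$, and in $S^{(-1,0)}(\delta)\cap S^{(0,1)}(\delta)$ for $\mathscr{S}=S^{(0)}$.
\end{theorem}

\begin{proof}
The last case follows from the two before it. So we must show that each of $v$, $v_{1}$, $v_{2}$ equals $\sum_{s<n}g_{s}\nu^{-2s}+\cO(R_{n})$ in its own region.

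(i) \emph{Where two regions overlap, the two functions differ by $\cO(R_{n})$.} We may take $z\in\Pi$. By (\ref{ends}) and compactness, $\Re(\xi)\geq\kappa(1+|\ln|z||)$ in $S^{(-1,0)}(\delta)\cap S^{(0,1)}(\delta)$. In $S^{(-1,0)}(\delta)\cap S^{(-1,1)}(\delta)$ we have $\Im(z)\geq\delta$, and in the same way $\Re(\xi)\leq-\kappa(1+\Im(z))$. The third overlap does not meet $\Pi$. Now apply (\ref{debye}) to (\ref{conn}).

(ii) \emph{Each function obeys (\ref{crude}) in its own region, for suitable $C$ and $m$.} Again take $z\in\Pi$. For $v_{1}$ this is Lemma~\ref{lem:crude}. For $v_{2}$ it then follows from (i), since $\Pi\cap S^{(0,1)}(\delta)\subset S^{(-1,0)}(\delta)$. For $v$ it follows from (\ref{conn}), since in $\Pi\cap S^{(-1,1)}(\delta)$ we have $\Re(\xi)\leq0$ and hence $H^{(1)}_{\nu}(\nu z)=\cO(1)$.

(iii) \emph{The right half plane.} Take $\epsilon$ small. If $z\in S^{(-1,1)}(\delta)$ and $\Re(z)\geq0$, then $\Delta(z)\subset S^{(-1,1)}(\frac12\delta)$. If $z\in S^{(-1,0)}(\delta)$ and $0\leq\Re(z)\leq2$, then $\Delta(z)\subset S^{(-1,0)}(\frac12\delta)$. At these points Lemma~\ref{lem:iter}, with (ii) for $\frac12\delta$, gives the result for $v$ and $v_{1}$, respectively. For $\Re(z)\geq2$ it passes from $v$ to $v_{1}$ by (i). For $v_{2}$ we use conjugation.

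(iv) \emph{The left half plane.} In the second quadrant the result for $v_{1}$ follows by (\ref{rot}) from that for $v_{2}$ in the fourth. It then passes to $v$ and $v_{2}$ by (i), because in the second quadrant their regions lie within $S^{(-1,0)}(\delta)$. Conjugation gives the third quadrant.
\end{proof}

\subsection{Expansions in Scorer functions}

Let $a_{1}=a_{2}=\frac{5}{72}$ and $\tilde a_{1}=\tilde a_{2}=-\frac{7}{72}$, and continue both sequences by the recursion $b_{s+1}=\frac12(s+1)b_{s}+\frac12\sum_{j=1}^{s-1}b_{j}b_{s-j}$. As $x\to\infty$ with $|\arg(x)|\leq\pi-\kappa$, and with $\eta=\frac23x^{3/2}$, the standard Airy expansions \cite[Sect.~9.7(ii)]{DLMF} have the exponential form \cite{DGS17}
\begin{equation}\label{airy}
\begin{aligned}
\Ai(x)&\sim\frac{1}{2\sqrt{\pi}\,x^{1/4}}\exp\left\{-\eta+\sum_{s=1}^{\infty}\frac{(-1)^{s}a_{s}}{s\eta^{s}}\right\},\\
\Ai'(x)&\sim-\frac{x^{1/4}}{2\sqrt{\pi}}\exp\left\{-\eta+\sum_{s=1}^{\infty}\frac{(-1)^{s}\tilde a_{s}}{s\eta^{s}}\right\}.
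\end{aligned}
\end{equation}
From \cite[Sect.~9.12]{DLMF} we need the identities
\begin{equation}\label{W}
\Gi(x)+\Hi(x)=\Bi(x),\qquad
W(x):=e^{-2\pi i/3}\Hi\left(xe^{-2\pi i/3}\right)=\Hi(x)-\Bi(x)-i\Ai(x),
\end{equation}
and, as $x\to\infty$ with $|\arg(-x)|\leq\frac23\pi-\kappa$,
\begin{equation}\label{scorer}
\Hi(x)\sim-\frac{1}{\pi x}\sum_{k=0}^{\infty}\frac{(3k)!}{k!(3x^{3})^{k}},\qquad
\Hi'(x)\sim\frac{1}{\pi x^{2}}\sum_{k=0}^{\infty}\frac{(3k+1)!}{k!(3x^{3})^{k}}.
\end{equation}
By rotation, $W$ and $W'$ have the same expansions for $-\pi+\kappa\leq\arg(x)\leq0$.

Set $\mathcal{E}_{s}=\mathrm{E}_{s}(\beta)+(-1)^{s}a_{s}s^{-1}\xi^{-s}$ and $\tilde{\mathcal{E}}_{s}=\mathrm{E}_{s}(\beta)+(-1)^{s}\tilde a_{s}s^{-1}\xi^{-s}$, and introduce the formal series
\begin{gather}
\mathsf{A}=\exp\left\{\sum_{s=1}^{\infty}\frac{\tilde{\mathcal{E}}_{2s}}{\nu^{2s}}\right\}
\cosh\left\{\sum_{s=0}^{\infty}\frac{\tilde{\mathcal{E}}_{2s+1}}{\nu^{2s+1}}\right\},\quad
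\mathsf{B}=\exp\left\{\sum_{s=1}^{\infty}\frac{\mathcal{E}_{2s}}{\nu^{2s}}\right\}
\sinh\left\{\sum_{s=0}^{\infty}\frac{\mathcal{E}_{2s+1}}{\nu^{2s+1}}\right\},\label{formalAB}\\
\mathsf{J}=-\mathsf{A}\sum_{k=0}^{\infty}\frac{(3k)!}{k!(3\nu^{2}\zeta^{3})^{k}}
+\frac{\mathsf{B}}{\nu\zeta^{3/2}}\sum_{k=0}^{\infty}\frac{(3k+1)!}{k!(3\nu^{2}\zeta^{3})^{k}}.\label{formalJ}
\end{gather}
Finally let
\begin{equation}\label{gamma}
\gamma_{\mu}(\nu)=\frac{\sqrt2\,\lambda}{\pi\nu^{7/3}}
=\frac{2^{\mu-(1/2)}\Gamma\left(\frac12\nu+\frac12\mu+\frac12\right)}
{\nu^{\mu+(4/3)}\Gamma\left(\frac12\nu-\frac12\mu+\frac12\right)},
\end{equation}
so that $\nu^{4/3}\gamma_{\mu}(\nu)$ has an expansion in powers of $\nu^{-2}$. The main theorem of \cite{D21} can now be stated, with its remainder terms written out.

\begin{theorem}\label{thm:main}
Let $x=\nu^{2/3}\zeta$. There are functions $\mathcal{A}(\nu,z)$, $\mathcal{B}(\nu,z)$ and $\mathcal{G}_{\mu}(\nu,z)$, analytic for $|\arg(z)|<\pi$ and with the first two independent of $\mu$, such that
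\begin{align}
S_{\mu,\nu}(\nu z)&=\frac{\nu^{\mu+1}}{z^{1/2}}\left[\mathcal{G}_{\mu}
+\pi\gamma_{\mu}(\nu)z^{1/2}\left\{\Hi(x)\mathcal{A}+\Hi'(x)\mathcal{B}\right\}\right],\label{mainHi}\\
S^{(0)}_{\mu,\nu}(\nu z)&=\frac{\nu^{\mu+1}}{z^{1/2}}\left[\mathcal{G}_{\mu}
-\pi\gamma_{\mu}(\nu)z^{1/2}\left\{\Gi(x)\mathcal{A}+\Gi'(x)\mathcal{B}\right\}\right].\label{mainGi}
\end{align}
As $\nu\to\infty$ with $\mu\in\mathbb{C}$ bounded, uniformly for $z\in S(\delta)$,
\begin{equation}\label{mainexp}
\mathcal{A}\sim\phi\,\mathsf{A},\qquad
\mathcal{B}\sim\frac{\phi\,\mathsf{B}}{\nu^{1/3}\zeta^{1/2}},\qquad
\mathcal{G}_{\mu}\sim\frac{1}{\nu^{2}}\sum_{s=0}^{\infty}\frac{G_{\mu,s}(z)}{\nu^{2s}}
-\frac{\gamma_{\mu}(\nu)z^{1/2}\phi\,\mathsf{J}}{\nu^{2/3}\zeta}.
\end{equation}
More precisely, let the series for $\mathcal{A}$, $\nu^{4/3}\mathcal{B}$ and $\nu^{2}\mathcal{G}_{\mu}$ be arranged in powers of $\nu^{-2}$. Then every coefficient has a removable singularity at $z=1$, and the remainders after $n$ terms are $\cO(\nu^{-2n})$ times, respectively,
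\begin{equation}\label{weights}
|\phi|,\qquad\frac{|\phi|}{(1+|\zeta|)^{1/2}},\qquad
\frac{|z|^{\sigma}}{(1+|z|)^{2n+2}}+\min\left\{1,|z|^{1/2}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
(i) \emph{The exact formulas.} Write $[F]=F(x)\mathcal{A}+F'(x)\mathcal{B}$. We define $\mathcal{A}$ and $\mathcal{B}$ by the linear equations
\begin{equation}\label{ABdef}
J_{\nu}(\nu z)=\sqrt2\,\nu^{-1/3}[\Ai],\qquad Y_{\nu}(\nu z)=-\sqrt2\,\nu^{-1/3}[\Bi],
\end{equation}
and then define $\mathcal{G}_{\mu}$ by (\ref{mainHi}). The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so all three functions are analytic. From (\ref{gamma}) we have $c_{\mu}(\nu)Y_{\nu}(\nu z)=-\pi\nu^{\mu+1}\gamma_{\mu}(\nu)[\Bi]$, and so (\ref{mainGi}) follows from (\ref{Sj}) and (\ref{W}). In the same way (\ref{conn}) and (\ref{W}) give
\begin{equation}\label{Gtwo}
\mathcal{G}_{\mu}=\nu^{-2}z^{\mu+(3/2)}v-\pi\gamma_{\mu}(\nu)z^{1/2}[\Hi]
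=\nu^{-2}z^{\mu+(3/2)}v_{1}-\pi\gamma_{\mu}(\nu)z^{1/2}[W].
\end{equation}

(ii) \emph{The expansions for $|z-1|\geq\delta$.} By conjugation we may take $z\in\Pi$. We split the points in question into the set $V$ where $\Re(z)\geq1+\frac12\delta$ and the set $U$ where $\Re(z)\leq1+\frac12\delta$. By (\ref{ends}) and compactness, $\beta$ and $1/\zeta$ are bounded on both, and
\begin{equation}\label{UV}
\begin{aligned}
U&\subset S^{(-1,0)}(\kappa), & -\pi+\kappa&\leq\arg(\zeta)\leq0 &&\text{in }U,\\
V&\subset S^{(-1,1)}(\kappa), & -\pi&\leq\arg(\zeta)\leq-\tfrac13\pi-\kappa &&\text{in }V.
\end{aligned}
\end{equation}
Using \cite[Eq.~9.2.11]{DLMF}, let
\[
F_{+}=\Bi+i\Ai=2e^{\pi i/6}\Ai\left(xe^{2\pi i/3}\right),\qquad
F_{-}=\begin{cases}2\Ai&\text{in }U,\\
\Ai+i\Bi=2e^{\pi i/3}\Ai\left(xe^{4\pi i/3}\right)&\text{in }V.\end{cases}
\]
By (\ref{ABdef}), the functions $y_{\pm}=\sqrt2\,\nu^{-1/3}[F_{\pm}]$ are those listed in (\ref{cases}), so they have the expansions (\ref{debye}). By (\ref{airy}) and (\ref{UV}), in both $U$ and $V$,
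\[
F_{\pm}\sim\frac{1}{\sqrt{\pi}\,x^{1/4}}\exp\left\{\pm\nu\xi+\sum_{s=1}^{\infty}\frac{(\pm1)^{s}a_{s}}{s(\nu\xi)^{s}}\right\},\quad
F_{\pm}'\sim\pm\frac{x^{1/4}}{\sqrt{\pi}}\exp\left\{\pm\nu\xi+\sum_{s=1}^{\infty}\frac{(\pm1)^{s}\tilde a_{s}}{s(\nu\xi)^{s}}\right\}.
\]
In both cases $F_{-}F_{+}'-F_{+}F_{-}'=2/\pi$, and hence
\[
\mathcal{A}=2^{-3/2}\pi\nu^{1/3}\left(y_{-}F_{+}'-y_{+}F_{-}'\right),\qquad
\mathcal{B}=2^{-3/2}\pi\nu^{1/3}\left(y_{+}F_{-}-y_{-}F_{+}\right).
\]
The factors $e^{\pm\nu\xi}$ cancel in each product, leaving
\[
\mathcal{A}\sim\frac{\phi}{2}\left\{e^{\sum\tilde{\mathcal{E}}_{s}\nu^{-s}}+e^{\sum\tilde{\mathcal{E}}_{s}(-\nu)^{-s}}\right\},\qquad
\mathcal{B}\sim\frac{\phi}{2x^{1/2}}\left\{e^{\sum\mathcal{E}_{s}\nu^{-s}}-e^{\sum\mathcal{E}_{s}(-\nu)^{-s}}\right\}.
\]
Here the coefficients in the braces are bounded and the remainders are uniform. These are the first two expansions in (\ref{mainexp}), with the weights (\ref{weights}).

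By (\ref{UV}) the expansions (\ref{scorer}) apply to $\Hi$ in $V$ and to $W$ in $U$. Therefore $\pi[\Hi]$ in $V$, and $\pi[W]$ in $U$, equal $\phi/x$ times a function with the uniform expansion $\mathsf{J}$. Theorem~\ref{thm:elem} applies to $v$ in $V$ and to $v_{1}$ in $U$. Thus the first form of (\ref{Gtwo}) in $V$, and the second in $U$, give the expansion of $\mathcal{G}_{\mu}$. The remainder in $\nu^{2}\mathcal{G}_{\mu}$ is
\[
\cO\left(|z|^{\sigma}R_{n}(\nu,z)\right)+\cO\left(\nu^{-2n}|z\beta|^{1/2}|\zeta|^{-3/4}\right),
\]
and both terms are $\cO(\nu^{-2n})$ times the third weight in (\ref{weights}).

(iii) \emph{The turning point.} Let $f$ be $\mathcal{A}$, $\nu^{4/3}\mathcal{B}$ or $\nu^{2}\mathcal{G}_{\mu}$, and let $\sum f_{s}\nu^{-2s}$ be its series. A circuit about $z=1$ reverses the signs of $\beta$, $\xi$ and $\zeta^{1/2}$, and so multiplies $\mathcal{E}_{s}$ and $\tilde{\mathcal{E}}_{s}$ by $(-1)^{s}$. Hence each $f_{s}$ is single-valued and analytic for $0<|z-1|<1$.

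Suppose inductively that $f_{0},\ldots,f_{n-1}$ are analytic at $z=1$. Then $\nu^{2n}(f-\sum_{s<n}f_{s}\nu^{-2s})$ is analytic for $|z-1|\leq2\delta$. By (ii) it converges to $f_{n}$ as $\nu\to\infty$, uniformly for $\delta\leq|z-1|\leq2\delta$. By the maximum modulus principle it converges uniformly in the whole disk. So $f_{n}$ is also analytic at $z=1$, and the remainder after $n$ terms is $\cO(\nu^{-2n})$ in the disk. The weights (\ref{weights}) are bounded below there, and the proof is complete.
\end{proof}

\begin{remark}
The factor $z^{1/2}$ before the braces in (\ref{mainHi}) and (\ref{mainGi}) is absent from the arXiv version of \cite{D21}. This is a misprint: with $\phi$ defined by (\ref{vars}), as it is there, the difference of the two formulas must reproduce the second of (\ref{ABdef}). Also, (\ref{gamma}) is an asymptotic relation in \cite{D21}, whereas the normalisation (\ref{ABdef}) makes it exact.
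\end{remark}

\begin{remark}
By (\ref{Gtwo}) and conjugation, $S^{(1)}_{\mu,\nu}(\nu z)$ and $S^{(2)}_{\mu,\nu}(\nu z)$ are given by (\ref{mainHi}) with $\Hi(x)$ and its derivative replaced by $e^{\mp2\pi i/3}\Hi(xe^{\mp2\pi i/3})$ and its derivative, the upper signs belonging to $S^{(1)}_{\mu,\nu}$. When $\cos(\alpha)\neq0$, the expansion of $s_{\mu,\nu}=S^{(0)}_{\mu,\nu}-c_{\mu}(\nu)\tan(\alpha)J_{\nu}$ comes from (\ref{mainGi}) and (\ref{ABdef}).
\end{remark}

\end{document}
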